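\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\\}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Global existence for the two-dimensional dynamics of dislocation densities with several slip systems under a fluctuating load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
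\noindent{\small This paper deals with the Groma-Balogh model for a two-dimensional crystal with any number of slip systems. Each dislocation density is transported along its own glide direction by a non-local shear stress, without diffusion. With one glide direction, global solutions are known to exist because the system has an entropy. That entropy is lost when there are two directions. We prove global existence for large data and almost every history of the applied stress, when this stress contains a scalar white noise which is constant in space and arbitrarily small. The proof rests on a new entropy, in which the species are weighted by the squares of their Schmid factors and a bounded non-local term is subtracted. The case of a load without noise remains open.}

\medskip
\noindent{\small{\bf AMS Classification:} 35Q74, 35R60, 35F50, 60H50, 74H20.}\\
{\small{\bf Key words:} dislocation densities, multiple slip, non-local transport equations, entropy, global weak solutions, regularization by noise.}

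\section{Introduction}

\subsection{Physical motivation and presentation of the model}

A crystal deforms plastically through the glide of line defects, the dislocations, along a few directions fixed by its atomic lattice. When the lines are straight and parallel, they are seen as points in a cross-section. I. Groma and P. Balogh \cite{GB} replaced these points by densities, transported by the shear stress which they create.

For a single glide direction, M. Cannone, A. El Hajj, R. Monneau and F. Ribaud \cite{CEMR} proved that this model has global weak solutions. They observed that the Boltzmann entropy of the densities decreases, and that its dissipation gives enough regularity on the stress to pass to the limit in the non-linear term.

Real crystals have several slip systems, and their interaction is a main cause of hardening. The corresponding two-dimensional model is written in A. El Hajj, R. Monneau \cite[Appendix]{EM}, and a version with back stresses is due to S. Yefimov, E. Van der Giessen \cite{YV}. In \cite{EM}, global existence is proved for densities which depend on a single space variable. To our knowledge, no global existence result for large two-dimensional data is available when two glide directions are not parallel. This is the problem that we address.

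Let $\Gamma$ be a lattice of $\R^2$ and let $\T=\R^2/\Gamma$, with Lebesgue measure normalized to one. We consider $n$ species of dislocations. The species $j$ has a density $\theta_j\ge0$ and a unit Burgers vector $b_j$. Two species of opposite signs on the same slip system have opposite Burgers vectors. We assume that the slip lines are closed, that is, $\ell_jb_j\in\Gamma$ for some $\ell_j>0$, and we set $D_j=b_j\cdot\nabla$. The system reads
\begin{equation}\tag{P}\label{P}
\frac{\partial\theta_j}{\partial t}+D_j\Big(\big(\tau_j+a_j(t)+\sigma_j\dot W(t)\big)\,\theta_j\Big)=0
\quad\mbox{on }\T\times(0,\infty),\qquad j=1,\dots,n.
\end{equation}
Here $a_j+\sigma_j\dot W$ is the applied stress, resolved on the slip system of the species $j$. It does not depend on $x$. The functions $a_j$ are given, the $\sigma_j$ are constants (the Schmid factors of the fluctuating part of the load), and $W$ is a real continuous function. The internal stress $\tau_j$ is defined as follows. We write $\hat f(k)=\int_\T fe^{-ik\cdot x}dx$ for $k$ in the dual lattice $\Gamma^*=\{k:\ k\cdot\Gamma\subset2\pi\Z\}$.

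\begin{defi}\label{d:stress}{\bf(Internal shear stress)}\\
Let $V(k)=(V_{jl}(k))$, $k\in\Gamma^*$, be real symmetric $n\times n$ matrices such that, for some $\Lambda>0$,
\begin{equation}\tag{V}\label{V}
V(0)=0,\qquad V(-k)=V(k),\qquad 0\le V(k)\le \Lambda|k|^{-2}\,{\rm Id}\quad\mbox{for }k\ne0 .
\end{equation}
We set $\tau_j=-D_jU_j$, where $\hat U_j(k)=\sum_{l}V_{jl}(k)\hat\theta_l(k)$.
\end{defi}

For edge dislocations in an isotropic crystal we have, up to a positive factor,
\begin{equation}\label{iso}
V_{jl}(k)=\frac{(b_j^\perp\cdot k)(b_l^\perp\cdot k)}{|k|^4},
\end{equation}
and (\ref{V}) also holds for anisotropic crystals (see Section \ref{s:der}). If $n=2$, $b_1=-b_2=(1,0)$ and there is no load, then (\ref{P}) with (\ref{iso}) is the system of \cite{CEMR}, written for the densities.

\subsection{Main result}

We complete (\ref{P}) with the initial conditions
\begin{equation}\tag{IC}\label{IC}
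\theta_j(x,0)=\theta_j^0(x).
\end{equation}
Given $L>0$, we use the following conditions on a family $\theta=(\theta_1,\dots,\theta_n)$ in $L^1(\T)$:
\begin{enumerate}
\item[(H1)] $\theta_j\ge0$ a.e. on $\T$,
\item[(H2)] $\displaystyle\frac1{\ell_j}\int_0^{\ell_j}\theta_j(x+ub_j)\,du\le L$ for a.e. $x\in\T$,
\item[(H3)] $\displaystyle\int_\T\theta_j\ln(e+\theta_j)<\infty$.
\end{enumerate}
Condition (H2) bounds the amount of dislocations on each slip line. In \cite{CEMR} this amount is the same on all lines. We first give a meaning to the product $\tau_j\theta_j$.

\begin{defi}\label{d:B}{\bf(The space $\B$)}\\
Let $S_0=\{k\in\Gamma^*:|k|<2\}$ and $S_p=\{k\in\Gamma^*:2^p\le|k|<2^{p+1}\}$ for $p\ge1$. Let $\Delta_pf$ be the part of the Fourier series of $f$ with frequencies in $S_p$. The Besov space $\B=B^{1/2}_{2,1}(\T)$ is defined by the norm
$$\|f\|_\B=\sum_{p\ge0}2^{p/2}\|\Delta_pf\|_{L^2(\T)}.$$
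It contains $H^s(\T)$ for every $s>1/2$.
\end{defi}

\begin{pro}\label{p:trace}{\bf(Meaning of the bilinear term)}\\
If $\theta$ satisfies (H1) and (H2), then for every $f\in\B$ and every $j$,
$$\int_\T\theta_j|f|^2\le C\|f\|_\B^2\qquad\mbox{and}\qquad\int_\T\theta_j|f|\le C\|f\|_\B .$$
\end{pro}

Since the load is constant in space, it acts on the species $j$ as a translation by $A_j(t)b_j$, where
$$A_j(t)=\int_0^ta_j(r)\,dr+\sigma_jW(t),\qquad W(0)=0 .$$
This allows us to define solutions for any continuous $W$.

\begin{defi}\label{d:sol}{\bf(Solution)}\\
A solution of (\ref{P})-(\ref{IC}) is a weakly continuous map $\theta:[0,\infty)\to L^1(\T)^n$ such that $\theta(t)$ satisfies (H1) and (H2) for all $t$, $\tau_j\in L^1_{loc}([0,\infty);\B)$, and
\begin{equation}\label{weak}
\int_\T\theta_j(x,t)\,\varphi\big(x-A_j(t)b_j\big)dx=\int_\T\theta_j^0\varphi+\int_0^t\!\!\int_\T(\tau_j\theta_j)(x,r)\,(D_j\varphi)\big(x-A_j(r)b_j\big)dx\,dr
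\end{equation}
for all $j$, all $t\ge0$ and all $\varphi\in C^\infty(\T)$.
\end{defi}

For smooth $W$ this is the usual distributional formulation. For a Brownian motion it corresponds to the Stratonovich form of (\ref{P}). Let $\PP$ be the Wiener measure, and define the weighted entropy
$$\HH(\theta)=\sum_{j=1}^n\sigma_j^2\int_\T\theta_j\ln\theta_j .$$

\begin{theo}\label{t:main}{\bf(Global existence)}\\
Assume (\ref{V}), $a=(a_1,\dots,a_n)\in L^2_{loc}([0,\infty))$, and $\sigma_j\neq0$ for all $j$. Let $\theta^0$ satisfy (H1), (H2) and (H3). Then, for $\PP$-almost every path $W$, the system (\ref{P})-(\ref{IC}) has a solution on $[0,\infty)$ such that $\theta(t)$ satisfies (H3) for all $t$, and
\begin{enumerate}
\item[(P1)] $\tau_j\in L^2((0,T);H^s(\T))$ for all $j$, all $T>0$ and all $s<6/11$.
\end{enumerate}
Moreover, there is a random variable $\Xi\ge0$, with $\PP(\Xi>r)\le e^{-r}$ for $r>0$, such that for all $t\ge0$
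\begin{equation}\label{entropy}
\HH(\theta(t))+\frac12\int_0^tQ(\theta(r))\,dr\le\HH(\theta^0)+C\Big(1+t+\int_0^t|a|^2\Big)+\Xi .
\end{equation}
Here $Q$ is the non-negative quadratic form defined in (\ref{Q}), which satisfies $\|\tau_j\|_{H^s}^2\le C_s(1+Q(\theta))$ for $s<6/11$.
\end{theo}

\begin{cor}\label{c:mart}{\bf(Non-anticipative solutions)}\\
Under the same assumptions, there is a probability space carrying a pair $(\theta,W)$ such that $W$ is a Brownian motion for the filtration generated by $(\theta,W)$ and, almost surely, $\theta$ is a solution of (\ref{P})-(\ref{IC}) satisfying (P1).
\end{cor}

\begin{rem}{\bf(Admissible loads)}\\
Take any square integrable history of the applied stress, and add to it the uniaxial stress $\e\dot W\,\nu\otimes\nu$, where $\nu$ is a unit vector and $\e>0$. Then $\sigma_j=\e(\nu\cdot b_j)(\nu\cdot b_j^\perp)$. Theorem \ref{t:main} applies for every $\e>0$, provided that $\nu$ is neither parallel nor orthogonal to a glide direction. One Brownian motion is enough for any number of slip systems.
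\end{rem}

\begin{rem}{\bf(What is not proved)}\\
Our bounds degenerate as $\e\to0$. We therefore do not settle the existence problem for a prescribed smooth load, or for the unloaded crystal. The exceptional set of paths may depend on the initial data, and we make no claim of uniqueness.
\end{rem}

Let us describe the proof. Conditions (H1) and (H2) alone bound each term $2^{p/2}\|\Delta_p\tau_j\|_{L^2}$, but not their sum, so a small gain of regularity is needed. As in \cite{CEMR}, we look for it in the dissipation of an entropy. With several glide directions, the entropy production is an indefinite quadratic form in the densities (Proposition \ref{p:nogo}). However, the load translates the species relative to each other. By It\^o's formula, this damps the correlation between the species $j$ and $l$ at frequency $k$, at the rate
$$\tfrac12(\sigma_jb_j\cdot k-\sigma_lb_l\cdot k)^2 .$$
Subtracting a bounded quadratic functional from the entropy, we can thus modify the cross terms of the production by a multiple of this rate. For each pair of species the rate vanishes in at least one direction, and there the cross term cannot be changed. The weights $\sigma_j^2$ are chosen so that no change is needed in these directions.

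\subsection{Comments on the role of the noise and related literature}

For one glide direction, local classical solutions were constructed by A. El Hajj \cite{E} and by D. Li, C. Miao, L. Xue \cite{LMX}, who also considered fractional dissipation. The entropy of \cite{CEMR} was used by A. Garroni et al. \cite{GMPS} to derive a two-species model from regularized particle dynamics. A time-periodic load was studied in one dimension by A. Briani, R. Monneau \cite{BM}. Independent noises acting on the individual dislocations lead to a diffusion term in the limit equations (see P. van Meurs, M. A. Peletier, T. Slangen \cite{MPS}). The noise in (\ref{P}) is of a different nature: it only translates each density, and leaves all its $L^p$ norms unchanged.

A transport noise which is constant in space can restore uniqueness for linear equations, as shown by F. Flandoli, M. Gubinelli, E. Priola \cite{FGP}. They also point out that it does nothing for a translation invariant non-linear equation such as Burgers' equation, since a change of frame removes it. In (\ref{P}), no change of frame removes it for all the species together.

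The use of the entropy, and the general plan of the proof, come from \cite{CEMR}. The cancellation of a singular term by the It\^o correction of an auxiliary functional is the idea of the It\^o-Tanaka trick of \cite{FGP}. A related mechanism appears in M. Coghi, M. Maurelli \cite{CM}, where a spatially rough noise produces a coercive term in the balance of a negative Sobolev norm. We also mention B. Gess, P. E. Souganidis \cite{GS} for the regularizing effect of a Brownian flux in scalar conservation laws. The weighted and corrected entropy of Lemma \ref{l:identity} seems to be new.

\subsection{Notation}

\begin{enumerate}
\item The indices $j,l$ run over $\{1,\dots,n\}$, and $i$ is the imaginary unit.
\item For $y,z\in\mathbb C^n$, $y\cdot z=\sum_m y_mz_m$ and $|z|^2=z\cdot\bar z$.
\item $\|\cdot\|_2$ is the norm of $L^2(\T)$.
\item The letter $C$ stands for positive constants which depend only on $\Gamma$, $n$, $L$, $\Lambda$, the $b_j$ and the $\sigma_j$.
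\end{enumerate}

\subsection{Organization of the paper}

Section \ref{s:der} derives the model and shows why the usual entropy fails. Proposition \ref{p:trace} is proved in Section \ref{s:meaning}. In Section \ref{s:reg} we solve a system in which the stress is truncated in frequency. Section \ref{s:est} contains the corrected entropy and the resulting uniform estimates. We remove the truncation in Section \ref{s:lim}.

\section{Physical derivation of the model}\label{s:der}

The computation of the stress in this section is formal, and is not used in the proof of Theorem \ref{t:main}. We work in plane strain. Let $\rho_j$ be the plastic slip produced by the species $j$, so that $\theta_j=-D_j\rho_j$. The plastic strain is
$$\e^p=\frac12\sum_j\rho_j\,(b_j\otimes b_j^\perp+b_j^\perp\otimes b_j).$$
If $u$ is the displacement, the elastic strain is $\e^e=\e(u)-\e^p$. The stress $\Sigma$ is given by Hooke's law and satisfies ${\rm div}\,\Sigma=0$. A dislocation of the species $j$ moves with the velocity $(b_j\cdot\Sigma b_j^\perp)\,b_j$. The mean value of $\Sigma$ is the applied stress, and it gives the terms $a_j+\sigma_j\dot W$ in (\ref{P}).

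Let now $k\ne0$ and $\eta=k^\perp/|k|$. Equilibrium gives $\hat\Sigma(k)=S\,\eta\otimes\eta$ for a scalar $S$. Hooke's law then gives $S=C_1\,\eta\cdot\hat\e^e\eta$, where $C_1$ is a positive, bounded and even function of $\eta$. It is constant for an isotropic crystal. Since $\eta\cdot\widehat{\e(u)}\,\eta=0$, we find
$$S=-C_1\,\eta\cdot\hat\e^p\eta=C_1\sum_l\frac{(b_l\cdot k)(b_l^\perp\cdot k)}{|k|^2}\hat\rho_l=iC_1\sum_l\frac{b_l^\perp\cdot k}{|k|^2}\hat\theta_l .$$
Therefore
$$\hat\tau_j=S\,(b_j\cdot\eta)(b_j^\perp\cdot\eta)=-i(b_j\cdot k)\sum_lC_1\frac{(b_j^\perp\cdot k)(b_l^\perp\cdot k)}{|k|^4}\hat\theta_l .$$
This is Definition \ref{d:stress}, with $V$ equal to $C_1$ times (\ref{iso}), and (\ref{V}) is satisfied.

For smooth positive solutions and constant weights $w_j$, the system gives
\begin{equation}\label{prod}
\frac d{dt}\sum_jw_j\int_\T\theta_j\ln\theta_j=\sum_jw_j\int_\T\theta_jD_j^2U_j .
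\end{equation}
If all the $b_j$ are parallel and $w_j=1$, the right hand side is non-positive by (\ref{V}). This is the estimate of \cite{CEMR}. It has no direct analogue for two glide directions.

\begin{pro}\label{p:nogo}{\bf(Failure of the usual entropy)}\\
Let $n=2$, let $b_1$ and $b_2$ be non-parallel, and let $V$ be given by (\ref{iso}). For all $w_1,w_2>0$, there are smooth positive densities for which the right hand side of (\ref{prod}) is positive.
\end{pro}

\pf{Proposition \ref{p:nogo}}
Set $\alpha_j=w_j(b_j\cdot k)^2$. Avoiding finitely many directions, we choose $k\in\Gamma^*$ such that $\alpha_1\ne\alpha_2$ and $b_j^\perp\cdot k\neq0$ for $j=1,2$. For $\theta_j=1+y_j\cos(k\cdot x)/(b_j^\perp\cdot k)$, the right hand side of (\ref{prod}) equals
$$-\frac1{2|k|^4}(\alpha_1y_1+\alpha_2y_2)(y_1+y_2).$$
The two linear factors are independent, so they have opposite signs for some arbitrarily small $(y_1,y_2)$.\fin

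\section{Concerning the meaning of the solution of (\ref{P})}\label{s:meaning}

\subsection{Fourier analysis along the slip lines}

For $k\in\Gamma^*$, the number $b_j\cdot k$ belongs to $(2\pi/\ell_j)\Z$. For $q$ in this set and $f\in L^1(\T)$, we define
$$\Pi_{j,q}f(x)=\frac1{\ell_j}\int_0^{\ell_j}f(x+ub_j)e^{-iqu}\,du .$$
This operator keeps the Fourier modes with $b_j\cdot k=q$ and removes the others. The function $|\Pi_{j,q}f|$ is constant on the slip lines, and (H2) reads $\Pi_{j,0}\theta_j\le L$.

\begin{lem}\label{l:lines}{\bf(Fourier coefficients of the densities)}\\
If $\theta$ satisfies (H1) and (H2), then for every $K\ge0$,
$$\sum_{k:\ |b_j\cdot k|\le K}|\hat\theta_j(k)|^2\le C(1+K).$$
\end{lem}

\pf{Lemma \ref{l:lines}}
By (H1) and (H2), we have $|\Pi_{j,q}\theta_j|\le\Pi_{j,0}\theta_j\le L$ a.e. Parseval's identity gives $\sum_{b_j\cdot k=q}|\hat\theta_j(k)|^2\le L^2$. There are at most $C(1+K)$ values of $q$ with $|q|\le K$.\fin

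\subsection{Estimate of the bilinear term}

\pf{Proposition \ref{p:trace}}
Since $|\Pi_{j,q}\Delta_pf|$ is constant on the slip lines,
$$\int_\T\theta_j|\Pi_{j,q}\Delta_pf|^2=\int_\T(\Pi_{j,0}\theta_j)\,|\Pi_{j,q}\Delta_pf|^2\le L\|\Pi_{j,q}\Delta_pf\|_2^2 .$$
At most $C2^p$ values of $q$ contribute to $\Delta_pf$. By the triangle and Cauchy-Schwarz inequalities,
$$\|\Delta_pf\|_{L^2(\theta_jdx)}\le\sqrt L\sum_q\|\Pi_{j,q}\Delta_pf\|_2\le C2^{p/2}\|\Delta_pf\|_2 .$$
A subsequence of the partial sums of $\sum_p\Delta_pf$ converges to $f$ a.e., so the first inequality follows from Fatou's lemma. It implies the second one, because $\int_\T\theta_j\le L$.\fin

\section{Existence of solutions of a regularized system}\label{s:reg}

For an integer $R\ge1$, we denote by $(P_R)$ the system (\ref{P}) with $V$ replaced by
$$V^R(k)=V(k)\,{\bf 1}_{\{|k|\le R\}}.$$
These matrices satisfy (\ref{V}) with the same constant $\Lambda$. The initial data are not modified.

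\begin{theo}\label{t:reg}{\bf(Global solutions of the regularized system)}\\
Let $\theta^0$ satisfy (H1), (H2) and (H3). For every continuous $W$ with $W(0)=0$, the system $(P_R)$-(\ref{IC}) has a solution $\theta=\theta^R$ whose Fourier coefficients at time $t$ depend continuously on the restriction of $W$ to $[0,t]$. It satisfies (H3) for all $t$, and
\begin{equation}\label{dH}
\frac d{dt}\int_\T\theta_j\ln\theta_j=\int_\T\theta_jD_j^2U_j .
\end{equation}
\end{theo}

\pf{Theorem \ref{t:reg}}
We have $\tau_j=\sum_lK_{jl}*\theta_l$, where the $K_{jl}$ are real trigonometric polynomials. We look for characteristics of the form
$$X_j(x,t)=x+\big(A_j(t)+\xi_j(x,t)\big)b_j,\qquad \xi_j(x,0)=0,$$
with
$$\frac{\partial\xi_j}{\partial t}(x,t)=\sum_l\int_\T K_{jl}\big(X_j(x,t)-X_l(y,t)\big)\theta_l^0(y)\,dy .$$
This is a differential equation for $\xi$ in $C(\T)^n$. Its right hand side is bounded, continuous in $t$, and globally Lipschitz with respect to $\xi$ and to $(A_1,\dots,A_n)$. It therefore has a unique global solution, which depends continuously on the past of $W$.

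Let $\theta_j(t)$ be the image of the measure $\theta^0_j\,dx$ under $X_j(\cdot,t)$. Then $\partial_t\xi_j=\tau_j(X_j,t)$. Hence $X_j-A_jb_j$ is the flow of the vector field $\tau_j(\cdot+A_jb_j,t)\,b_j$, which is continuous in $t$ and smooth in $x$. It follows that $X_j(\cdot,t)$ is a diffeomorphism, and that its Jacobian $J_j$ satisfies
$$\partial_t\ln J_j=(D_j\tau_j)(X_j,t),\qquad \theta_j(X_j,t)\,J_j=\theta_j^0 .$$
In particular $\int\theta_j\ln\theta_j=\int\theta_j^0\ln(\theta_j^0/J_j)$, which gives (H3) and (\ref{dH}).

Differentiating $\int\theta_j^0\,\varphi(X_j-A_jb_j)$ in time, we get (\ref{weak}). Taking $\varphi$ constant on the slip lines, we see that $\Pi_{j,0}\theta_j$ does not depend on $t$, so that (H2) is preserved. Weak continuity follows from the continuity of $X_j$ and from the bounds on $J_j$.\fin

\section{Uniform estimates on the solution of the regularized system}\label{s:est}

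In Subsection \ref{ss:useful} we construct the correction of the entropy and estimate it, without using the equation. In Subsection \ref{ss:apriori} we apply these estimates to $(P_R)$. The constants depend on $V$ only through $\Lambda$, so they are independent of $R$.

\subsection{Useful estimates}\label{ss:useful}

Let $\omega(\xi)=c_0(1+\xi^2)^{-4}$, with $c_0$ such that $\int_\R\omega=1$. We set
$$\kappa(u)=\int_\R e^{iu\xi}\omega(\xi)\,d\xi,\qquad
\gamma(u)=\frac{1-\kappa(u)}{u^2}=\int_\R\xi^2\,\frac{1-\cos(u\xi)}{(u\xi)^2}\,\omega(\xi)\,d\xi .$$
These functions are real and even. The function $y\mapsto(1-\cos y)/y^2$ has bounded derivatives of all orders, and $\int\xi^6\omega<\infty$. Hence $\gamma\in C^4(\R)$. We define
$$c(\mu,\mu')=1+2\mu\mu'\gamma(\mu-\mu').$$
This function is of class $C^4$, it is symmetric, and $c(-\mu,-\mu')=c(\mu,\mu')$. It has been chosen so that
\begin{equation}\label{alg}
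\frac{\mu^2+\mu'^2}2-\frac12\,c(\mu,\mu')\,(\mu-\mu')^2=\mu\mu'\,\kappa(\mu-\mu').
\end{equation}

For $k\ne0$, let $v_j(k)\in\R^n$ be the $j$-th column of $V(k)^{1/2}$. Then $V_{jl}=v_j\cdot v_l$ and $|v_j|\le\sqrt\Lambda/|k|$. We write
$$\lambda_j=\sigma_j\,b_j\cdot k,\qquad\mu_j=\frac{\lambda_j}{|k|},\qquad z_j=\hat\theta_j(k)\,v_j(k)\in\mathbb C^n .$$
The numbers $\mu_j$ lie in a fixed compact interval $I$. In what follows, sums over $k$ exclude $k=0$. The dissipation is $Q(\theta)=\sum_kQ_k$, where
\begin{equation}\label{Q}
Q_k=\sum_{j,l}\lambda_j\lambda_l\,\kappa(\mu_j-\mu_l)\,z_j\cdot\bar z_l=\int_\R\Big|\sum_j\lambda_je^{i\xi\mu_j}z_j\Big|^2\omega(\xi)\,d\xi\ \ge0 .
\end{equation}
The correction of the entropy is
\begin{equation}\label{Y}
Y(\theta)=\sum_k\sum_{j,l}c(\mu_j,\mu_l)\,z_j\cdot\bar z_l .
\end{equation}
Finally, we introduce the real functions with zero mean
$$g_j=D_jG_j,\qquad\hat G_j(k)=\sum_lc(\mu_j,\mu_l)V_{jl}(k)\hat\theta_l(k).$$

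The form $Q_k$ does not control the $z_j$ separately, because two of the $\mu_j$ may coincide or one of them may vanish. The next lemma shows that it controls the combinations that we need.

\begin{lem}\label{l:coer}{\bf(Partial coercivity of the dissipation)}\\
Let $F$ be either the constant $1$ or one of the functions $c(\mu,\cdot)$, $\mu\in I$. For all $k\ne0$ and $\delta\in(0,1]$,
$$\Big|\sum_lF(\mu_l)z_l\Big|^2\le C\sum_{l:\ |\mu_l|\le2\delta}|z_l|^2+\frac{C}{\delta^{10}|k|^2}\,Q_k .$$
\end{lem}

\pf{Lemma \ref{l:coer}}
Fix $\chi,\zeta\in C_c^\infty(\R;[0,1])$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $[-2,2]$, and $\zeta=1$ on $I$. Let
$$h(\mu)=\zeta(\mu)F(\mu)\,\frac{1-\chi(\mu/\delta)}{\mu}.$$
The function $h$ is supported in a fixed interval, and its derivatives up to order four are bounded by $C\delta^{-5}$. Hence $\|h\|_{H^4(\R)}\le C\delta^{-5}$. Moreover,
$$\sum_lF(\mu_l)z_l=\sum_lF(\mu_l)\chi(\mu_l/\delta)z_l+\frac1{|k|}\sum_lh(\mu_l)\lambda_lz_l .$$
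The first sum only involves indices with $|\mu_l|\le2\delta$. For the second one, we write $h(\mu)=\int_\R e^{i\xi\mu}\tilde h(\xi)d\xi$. The Cauchy-Schwarz inequality and (\ref{Q}) give
$$\Big|\sum_lh(\mu_l)\lambda_lz_l\Big|^2=\Big|\int_\R\tilde h(\xi)\sum_l\lambda_le^{i\xi\mu_l}z_l\,d\xi\Big|^2\le Q_k\int_\R\frac{|\tilde h|^2}{\omega}\le C\|h\|_{H^4}^2\,Q_k .$$
\fin

\begin{lem}\label{l:gain}{\bf(Gain of regularity on the stress)}\\
Let $\theta$ satisfy (H1) and (H2), and let $Q=Q(\theta)$. Then $|Y(\theta)|\le C$ and, for all $j$ and $p\ge0$,
\begin{equation}\label{dyadic}
2^p\big(\|\Delta_p\tau_j\|_2^2+\|\Delta_pg_j\|_2^2\big)\le C\min\big\{1,\ 2^{-p/11}(1+Q)\big\}.
\end{equation}
In particular, for $s<6/11$,
\begin{equation}\label{log}
\|\tau_j\|_\B+\|g_j\|_\B\le C\ln(2+Q),\qquad\|\tau_j\|_{H^s}^2\le C_s(1+Q).
\end{equation}
\end{lem}

\pf{Lemma \ref{l:gain}}
For $k\in S_p\setminus\{0\}$, we have $|z_l|\le C2^{-p}|\hat\theta_l(k)|$. Lemma \ref{l:lines} with $K=2^{p+1}$ gives
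\begin{equation}\label{z1}
\sum_{k\in S_p}|z_l|^2\le C2^{-p}.
\end{equation}
Since $c$ is bounded on $I\times I$, this proves that $|Y|\le C$. Next,
$$\hat\tau_j=-i(b_j\cdot k)\,v_j\cdot\sum_lz_l,\qquad\hat g_j=i(b_j\cdot k)\,v_j\cdot\sum_lc(\mu_j,\mu_l)z_l ,$$
and $|b_j\cdot k|\,|v_j|\le\sqrt\Lambda$. So the left hand side of (\ref{dyadic}) is bounded by $C$, thanks to (\ref{z1}).

For the other bound, we apply Lemma \ref{l:coer} on $S_p$ with $\delta=2^{-p/11}$. Since $\sigma_l\ne0$, the condition $|\mu_l|\le2\delta$ implies $|b_l\cdot k|\le C\delta2^p$. By Lemma \ref{l:lines}, and because $\delta2^p\ge1$,
$$\sum_{k\in S_p,\ |\mu_l|\le2\delta}|z_l|^2\le C2^{-2p}(1+\delta2^p)\le C\delta2^{-p}.$$
Therefore
$$\|\Delta_p\tau_j\|_2^2+\|\Delta_pg_j\|_2^2\le C\delta2^{-p}+C\delta^{-10}2^{-2p}Q=C2^{-p}\,2^{-p/11}(1+Q),$$
which completes the proof of (\ref{dyadic}). The second inequality of (\ref{log}) follows at once. For the first one, we use
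$$\sum_{p\ge0}\min\big\{1,2^{-p/22}(1+Q)^{1/2}\big\}\le C\ln(2+Q).$$
\fin

\subsection{{\it A priori} estimates}\label{ss:apriori}

In this subsection, $W$ is a Brownian motion and $\theta=\theta^R$ is given by Theorem \ref{t:reg}. It is an adapted process. The quantities $U_j$, $\tau_j$, $g_j$, $Y$ and $Q$ are computed with $V^R$, so that all sums over $k$ are finite. The following identity is the central point of the paper.

\begin{lem}\label{l:identity}{\bf(Corrected entropy identity)}\\
Almost surely, in the sense of It\^o,
\begin{equation}\label{identity}
d(\HH-Y)+Q\,dt=-2\sum_j\Big(\int_\T\theta_jg_j(\tau_j+a_j)\Big)dt-2\sum_j\sigma_j\Big(\int_\T\theta_jg_j\Big)dW .
\end{equation}
\end{lem}

\pf{Lemma \ref{l:identity}}
By (\ref{dH}), Parseval's identity and the symmetry of $V^R$,
\begin{equation}\label{dHH}
\frac{d\HH}{dt}=-\sum_k\sum_{j,l}\frac{\lambda_j^2+\lambda_l^2}2\,z_j\cdot\bar z_l .
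\end{equation}
Taking $\varphi=e^{-ik\cdot x}$ in (\ref{weak}), we get
\begin{equation}\label{mode}
e^{i(b_j\cdot k)A_j(t)}\hat\theta_j(k,t)=\hat\theta^0_j(k)-i(b_j\cdot k)\int_0^te^{i(b_j\cdot k)A_j(r)}\,\widehat{\tau_j\theta_j}(k,r)\,dr .
\end{equation}
It\^o's formula then gives
$$d\hat\theta_j=-i(b_j\cdot k)\big(\widehat{\tau_j\theta_j}+a_j\hat\theta_j\big)dt-i\lambda_j\hat\theta_j\,dW-\frac{\lambda_j^2}2\hat\theta_j\,dt .$$
In the differential of $\hat\theta_j\overline{\hat\theta_l}$, the last term and the covariation together contribute
$$\Big(-\frac{\lambda_j^2+\lambda_l^2}2+\lambda_j\lambda_l\Big)\hat\theta_j\overline{\hat\theta_l}\,dt=-\frac{(\lambda_j-\lambda_l)^2}2\,\hat\theta_j\overline{\hat\theta_l}\,dt .$$
The other terms of $d\hat\theta_j$ are the Fourier coefficients of $-D_j\big(\theta_j((\tau_j+a_j)dt+\sigma_jdW)\big)$. Since $c(\mu_j,\mu_l)V^R_{jl}$ is real and symmetric in $(j,l)$, the derivative of $Y$ with respect to $\theta_j$ is $2G_j$. Hence
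$$dY=2\sum_j\int_\T\theta_jg_j\big((\tau_j+a_j)dt+\sigma_jdW\big)-\frac12\sum_k\sum_{j,l}c(\mu_j,\mu_l)(\lambda_j-\lambda_l)^2\,z_j\cdot\bar z_l\,dt .$$
We subtract this from (\ref{dHH}). By (\ref{alg}), multiplied by $|k|^2$, the two sums over $k$ combine into $-Q\,dt$.\fin

\begin{lem}\label{l:entropy}{\bf(Entropy estimate)}\\
There is a random variable $\Xi_R\ge0$, with $\PP(\Xi_R>r)\le e^{-r}$ for $r>0$, such that almost surely, for all $t\ge0$,
\begin{equation}\label{entropyR}
\HH(\theta^R(t))+\frac12\int_0^t\sum_{|k|\le R}Q_k(\theta^R(r))\,dr\le\HH(\theta^0)+C\Big(1+t+\int_0^t|a|^2\Big)+\Xi_R .
\end{equation}
\end{lem}

\pf{Lemma \ref{l:entropy}}
The form $Q$ associated with $V^R$ is the sum which appears in (\ref{entropyR}). By Proposition \ref{p:trace} and (\ref{log}),
$$\int_\T\theta_j|g_j\tau_j|\le C\ln^2(2+Q),\qquad\int_\T\theta_j|g_j|\le C\ln(2+Q).$$
Let $M_t$ be the stochastic integral in (\ref{identity}). It is a continuous local martingale, with $M_0=0$ and
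$$\langle M\rangle_t\le C\int_0^t\ln^2(2+Q)\,dr .$$
We set $\Xi_R=\sup_{t\ge0}\big(M_t-\frac12\langle M\rangle_t\big)$. The process $\exp(M-\frac12\langle M\rangle)$ is a non-negative supermartingale starting from $1$, so the maximal inequality gives $\PP(\Xi_R>r)\le e^{-r}$.

We integrate (\ref{identity}), and use $|Y|\le C$ and $M_t\le\Xi_R+\frac12\langle M\rangle_t$. We obtain
$$\HH(\theta^R(t))+\int_0^tQ\,dr\le\HH(\theta^0)+C+\int_0^t\big(|a|^2+C\ln^2(2+Q)\big)dr+\Xi_R .$$
It remains to note that $C\ln^2(2+Q)\le\frac12Q+C'$ for all $Q\ge0$, with $C'$ depending only on $C$.\fin

\section{Existence of solutions for the system (\ref{P})-(\ref{IC})}\label{s:lim}

\subsection{A compactness result}

The passage to the limit is deterministic. We allow the path $W$ to vary along the sequence, in view of Corollary \ref{c:mart}.

\begin{pro}\label{p:comp}{\bf(Compactness)}\\
Let $R_m\to\infty$, let $W_m\to W$ locally uniformly, and let $\Xi_m\to\Xi$ be real numbers. Let $\theta^m$ be the solution of $(P_{R_m})$-(\ref{IC}) associated with $W_m$, and assume that it satisfies (\ref{entropyR}) with the constant $\Xi_m$. Then, along a subsequence, each Fourier coefficient of $\theta^m$ converges locally uniformly in time. The limit $\theta$ is a solution of (\ref{P})-(\ref{IC}) associated with $W$. It satisfies (H3) for all $t$, (P1) and (\ref{entropy}).
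\end{pro}

\pf{Proposition \ref{p:comp}}
We denote by $\tau_j^m$, $Q^m$ and $A_j^m$ the quantities associated with $\theta^m$, $V^{R_m}$ and $W_m$. Fix $T>0$. Since $y\ln y\ge-1/e$ and all the $\sigma_j$ are non-zero, (\ref{entropyR}) gives
\begin{equation}\label{bounds}
\sup_{t\le T}\sum_j\int_\T\theta^m_j\ln(e+\theta^m_j)+\int_0^TQ^m\,dt\le K_T ,
\end{equation}
where $K_T$ does not depend on $m$.

\medskip
\noindent\underline{\bf Step 1 (convergence of the densities)}: By Proposition \ref{p:trace} and (\ref{log}),
$$|\widehat{\tau^m_j\theta^m_j}(k)|\le C\ln(2+Q^m),$$
and the right hand side is bounded in $L^2(0,T)$. By (\ref{mode}), the functions $t\mapsto\hat\theta^m_j(k,t)$ are equicontinuous on $[0,T]$, and they are bounded by $L$. Ascoli's theorem and a diagonal extraction give a subsequence along which they all converge locally uniformly.

By (\ref{bounds}) and the Dunford-Pettis theorem, the functions $\theta_j^m(t)$, for $t\le T$, lie in a weakly compact subset of $L^1(\T)$. Hence $\theta^m(t)\rightharpoonup\theta(t)$ in $L^1$ for every $t$, and $\theta$ is weakly continuous. Conditions (H1) and (H2) are preserved under weak limits.

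The entropy $\HH$ is convex and lower semicontinuous on the non-negative functions of $L^1$, so it is weakly lower semicontinuous. Moreover, each $Q_k(\theta^m)$ is non-negative and converges to $Q_k(\theta)$ locally uniformly in time. By Fatou's lemma, $\theta$ satisfies (\ref{entropy}). This gives (H3), and (P1) follows from (\ref{log}). In particular $\tau_j\in L^2((0,T);\B)$.

\medskip
\noindent\underline{\bf Step 2 (convergence of the bilinear term)}: For $N\ge1$, let $\Delta_{\le N}=\sum_{p\le N}\Delta_p$. By Proposition \ref{p:trace}, (\ref{dyadic}) and (\ref{bounds}),
$$\int_0^T\!\!\int_\T\theta_j^m\,|\tau_j^m-\Delta_{\le N}\tau_j^m|\le C\sum_{p>N}2^{-p/22}\int_0^T(1+Q^m)^{1/2}dt\le C2^{-N/22}(T+K_T).$$
The same bound holds for $\theta_j$ and $\tau_j$. For fixed $N$, Step 1 shows that $\Delta_{\le N}\tau_j^m\to\Delta_{\le N}\tau_j$ uniformly on $\T\times[0,T]$. Also,
$$(D_j\varphi)(x-A_j^m(r)b_j)\longrightarrow(D_j\varphi)(x-A_j(r)b_j)$$
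uniformly on this set. The product of these two functions can therefore be integrated against the weakly convergent sequence $\theta_j^m$. Letting $m\to\infty$ and then $N\to\infty$, we obtain the convergence of the last term of (\ref{weak}).

\medskip
\noindent\underline{\bf Step 3 (conclusion)}: The left hand side of (\ref{weak}) converges for every $t$ by Step 1, and the initial data do not depend on $m$. Thus $\theta$ is a solution in the sense of Definition \ref{d:sol}.\fin

\subsection{Proof of Theorem \ref{t:main}}

Outside a null set of paths, (\ref{entropyR}) holds for all integers $R$ and all $t$. Let $\Xi=\liminf_{R\to\infty}\Xi_R$. By Fatou's lemma,
$$\PP(\Xi>r)\le\liminf_{R\to\infty}\PP(\Xi_R>r)\le e^{-r},$$
so that $\Xi$ is almost surely finite. Fix a path $W$ for which both properties hold, and choose $R_m\to\infty$ such that $\Xi_{R_m}(W)\to\Xi(W)$. Proposition \ref{p:comp}, with $W_m=W$, gives a solution with all the stated properties. The bound on $\|\tau_j\|_{H^s}$ is (\ref{log}).\fin

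\subsection{Proof of Corollary \ref{c:mart}}

We identify $\theta^R$ with the family of its Fourier coefficients. It is then an element of a countable product of copies of $C([0,\infty);\mathbb C)$, which is a Polish space. By Step 1 above, the modulus of continuity of each coefficient on $[0,T]$ is controlled, uniformly in $R$, by $\Xi_R$ and by the modulus of continuity of $W$. The laws of $(\theta^R,W,\Xi_R)$ are therefore tight.

By Skorokhod's theorem, there are copies $(\theta^m,W_m,\Xi_m)$ of a subsequence which converge almost surely to some $(\theta,W,\Xi)$. Since $\theta^R$ and $\Xi_R$ are Borel functions of the path, these copies satisfy the assumptions of Proposition \ref{p:comp} almost surely. Hence $\theta$ is a solution associated with $W$, and it satisfies (P1).

Finally, for every $t$, the process $W_m(t+\cdot)-W_m(t)$ is a Brownian motion independent of the restriction of $(\theta^m,W_m)$ to $[0,t]$. This property is preserved by convergence in law. Thus $W$ is a Brownian motion for the filtration generated by $(\theta,W)$.\fin

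\end{document}
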